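\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bb}{\mathbb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Global Delta reflection with square everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From infinitely many supercompact cardinals we obtain a model of GCH in which $\square(\theta)$ holds at every regular uncountable cardinal $\theta$, $\Delta$-reflection holds at $\aleph_{\omega^2+1}$, and $\Delta_{\lambda,\theta}$ holds for every regular $\theta>\lambda$, where $\lambda$ is the first fixed point of the aleph function. No smaller cardinal can play the role of $\lambda$. This strengthens a theorem of Fontanella and Hayut, from the same hypothesis, and answers one of their questions.
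\end{abstract}

\keywords{Delta reflection, square, cardinal fixed points, Prikry forcing}
\subjclass[2020]{03E55, 03E35, 03E05}
\maketitle

\section{Introduction}

Reflection principles say that a property of a large structure is already visible in a small part of it. Square principles produce structures for which this is false. We are interested in how far the two can coexist when both are required at a proper class of cardinals.

The principle $\Delta_{\kappa,\theta}$ of Magidor and Shelah \cite{MS} combines stationary reflection at $\theta$ with a form of Chang's conjecture. They gave two models for it, each from infinitely many supercompact cardinals. In the first, $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ holds. In the second, the first fixed point $\lambda=\aleph_\lambda$ has \emph{global} Delta reflection: $\Delta_{\lambda,\theta}$ holds for all regular $\theta>\lambda$. Global Delta reflection at $\kappa$ implies that every $\kappa$-free abelian group is free. They also proved in ZFC that almost free non-free abelian groups exist in unboundedly many cardinalities below the first fixed point. So the global principle cannot hold any lower.

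Todor\v{c}evi\'c's principle $\square(\theta)$ \cite{Tod} refutes both the tree property at $\theta$ and the simultaneous reflection of pairs of stationary subsets of $\theta$. Fontanella and Hayut \cite{FH} proved that $\square(\aleph_{\omega^2+1})$ is nevertheless consistent with $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$. Hayut and Lambie-Hanson \cite{HLH} then studied how much simultaneous reflection is compatible with wider square sequences. Lambie-Hanson and Rinot \cite{LHR} combined Delta reflection with coherent sequences that yield incompactness for the chromatic number, at $\aleph_{\omega^2+1}$ and at an inaccessible cardinal. These results on Delta reflection each add a square sequence at one cardinal.

Fontanella and Hayut asked whether global Delta reflection at the first fixed point $\lambda$ is consistent with $\square(\lambda^+)$.\footnote{In \cite{FH} the global principle of the second Magidor--Shelah model is denoted $\Delta_{\lambda^+}$. It has to be read as above, for algebras with fewer than $\lambda$ operations: an algebra with a constant for each ordinal $\le\lambda$ has no subalgebra whose order type is a cardinal below $\lambda^+$.} We show that it is consistent with $\square(\theta)$ for \emph{all} regular uncountable $\theta$ at once. Our model also satisfies GCH and $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$, so the result contains the main theorem of \cite{FH}. The large cardinal hypothesis is unchanged.

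The general plan comes from \cite{MS}: a preparation of the ground model, a diagonal Prikry forcing, its projection modulo finite, and the reflection of a trace of the stationary set. Iterations that destroy fragile stationary sets appear in \cite[Section 10]{CFM}, \cite{FH} and \cite[Section 3]{LH}. The use of homogeneity to fix the ultrafilters for $\aleph_{\omega^2+1}$ is as in \cite{FH}. The counting of names in Section~\ref{sec:main} is related to the arguments for Chang's conjecture in \cite{EH}.

\section{Preliminaries and notation}

We write $p\le q$ if $p$ is the stronger condition, and $\bb P\simeq\bb Q$ for forcing equivalence. Every poset has a weakest condition, and all products have full support. A poset is $\sigma$-(directed) closed if descending sequences (directed sets) of size less than $\sigma$ have lower bounds. $\Coll(\sigma,\gamma)$ is the poset of partial functions from $\sigma$ to $\gamma$ of size less than $\sigma$. It is canonically isomorphic to its own square. $E^\theta_{<\kappa}$ is the set of ordinals below $\theta$ of cofinality less than $\kappa$.

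\begin{definition}
Let $\kappa<\theta$ be cardinals with $\theta$ regular. $\Delta_{\kappa,\theta}$ asserts the following. Whenever $S\subseteq E^\theta_{<\kappa}$ is stationary and $A$ is an algebra on $\theta$ with fewer than $\kappa$ finitary operations, there is a subalgebra $Y$ whose order type is a regular cardinal below $\kappa$ and for which $S\cap Y$ is stationary in $\sup Y$.
\end{definition}

\begin{definition}
A sequence $\langle C_\delta:\delta<\sigma\rangle$ is \emph{coherent} if each $C_\delta$ is a club in $\delta$ and $C_\delta\cap\delta'=C_{\delta'}$ for all limit points $\delta'<\delta$ of $C_\delta$. A \emph{thread} is a club $D\subseteq\sigma$ with $D\cap\delta=C_\delta$ at all its limit points $\delta<\sigma$. The principle $\square(\sigma)$ asserts that some coherent sequence of length $\sigma$ has no thread.
\end{definition}

We use the following standard facts freely; see \cite{Cum}.

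\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}
\item (Easton's lemma) If $|\bb P|\le\beta$ and $\bb Q$ is $\beta^+$-closed, then every $\beta$-sequence of ordinals in $V^{\bb P\times\bb Q}$ lies in $V^{\bb P}$.
\item Let $\cf\delta>\omega$ and let $\dot E$ be a $\bb P$-name for a club in $\delta$. If $\bb P$ is $\cf\delta$-c.c., in particular if $|\bb P|<\cf\delta$, then $\{\xi:\ \Vdash\xi\in\dot E\}$ is a club.
\item Let $\sigma$ be regular and $\gamma=\gamma^{<\sigma}$. If $\bb P$ is $\sigma$-closed and $|\bb P|\le\gamma$, then $\bb P\times\Coll(\sigma,\gamma)\simeq\Coll(\sigma,\gamma)$. If also $\gamma=\sigma$ and $\bb P$ is atomless, then $\bb P\simeq\Coll(\sigma,\sigma)$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:laver}
Assume GCH. Let $\kappa_0<\kappa_1<\cdots$ be supercompact and let $\alpha<\kappa_0$. There is an extension with GCH and no new subsets of $\alpha$ in which each $\kappa_n$ is supercompact and remains so after any $\kappa_n$-directed closed poset that forces GCH.
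\end{fact}

This is Laver's preparation \cite{Lav}, carried out successively on the intervals $(\alpha,\kappa_0),(\kappa_0,\kappa_1),\dots$ and restricted to iterands that force GCH. The part above $\kappa_n$ is itself $\kappa_n$-directed closed and forces GCH, so it does not disturb the indestructibility of $\kappa_n$.

For regular uncountable $\sigma$, let $\bb S_\sigma$ consist of the empty sequence and the coherent sequences of successor length less than $\sigma$, ordered by end-extension. Let $\mathcal C_\sigma$ be the generic sequence. Let $\bb T_\sigma$ consist of $\emptyset$ and the entries of $\mathcal C_\sigma$ with limit index, ordered by end-extension. Given $s\in\bb S_\sigma$ and such an entry $t$ of $s$, we can lengthen $s$ by $\omega$ steps so that its new last entry end-extends $t$, and we can do so in many ways. Hence $\bb T_\sigma$ is atomless and adds a thread.

\begin{lemma}\label{lem:threads}\leavevmode
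\begin{enumerate}
\item If $\sigma^{<\sigma}=\sigma$, then $\bb S_\sigma*\bb T_\sigma\simeq\Coll(\sigma,\sigma)$.
\item Let $N$ be a model containing $\mathcal C_\sigma$. Suppose an outer model of $N$ in which $\cf\sigma>\omega$ contains an $N$-generic filter for $\bb T_\sigma$. Then $\mathcal C_\sigma$ has no thread in $N$.
\item Neither $\omega_1$-closed nor $\sigma$-c.c.\ forcing adds a thread to a $\square(\sigma)$-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the pairs $(s,t)$ in which $t$ is the last entry of $s$ form a dense $\sigma$-closed set of size $\sigma$. For (2), two threads have unboundedly many common limit points when $\cf\sigma>\omega$, so they coincide; but the generic thread is not in $N$. Clause (3) is in \cite[Section 3.1]{FH}, where it is proved for $\sigma$-c.c.\ posets and for posets $\bb B$ such that $\bb B\times\bb B$ forces $\cf\sigma>\omega$.
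\end{proof}

\section{Definition of the model}

\begin{theorem}\label{thm:main}
If the existence of infinitely many supercompact cardinals is consistent with ZFC, then so is the conjunction of GCH and the following statements.
\begin{enumerate}
\item $\square(\theta)$ holds for every regular uncountable cardinal $\theta$.
\item $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ holds.
\item If $\lambda$ is the first fixed point of the aleph function, then $\Delta_{\lambda,\theta}$ holds for every regular $\theta>\lambda$.
\end{enumerate}
\end{theorem}

The passage from one cardinal to all of them raises three problems. First, to reflect a stationary subset of $\nu^+$ we must thread all the square sequences up to $\nu^+$ and collapse most cardinals below $\nu$. For singular $\nu$ this can destroy the set. The iteration that removes such sets has to be undone in its turn at all later stages. Second, the reflected copies of our square sequences have threads, so the cardinals below $\lambda$ need fresh ones. We take these from a spare copy of the collapse. Third, one Prikry forcing has to serve a proper class of cardinals $\theta$, so each Prikry point will carry many candidates for the place of reflection.

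We run one construction twice, first for (2) and then for (3). In both runs $V$ satisfies GCH, $\langle\kappa_n:n<\omega\rangle$ is an increasing sequence of inaccessible cardinals with supremum $\lambda$, and $\alpha_0<\kappa_0$ is an infinite cardinal. Put
\[
\alpha_{n+1}=\kappa_n^+,\qquad \rho_n=\alpha_n^+,\qquad
\bb K=\prod_{n<\omega}\Coll(\rho_n,\alpha_{n+1}),\qquad
\bb A_n=\bb K_{>n}\times\Coll(\lambda^+,\lambda^+).
\]
Subscripts such as ${>}n$ and ${\ge}n$ denote tails of products, sequences and filters. The poset $\bb A_n$ is weakly homogeneous, $\rho_{n+1}$-directed closed and isomorphic to its square. It forces GCH, and the cardinals that it leaves in $(\alpha_{n+1},\lambda^+]$ are the $\rho_m$ for $m>n$, $\lambda$ and $\lambda^+$. The further assumptions of the two runs are these.

\smallskip\noindent
\emph{Local case.} $\alpha_0=\omega$, and $\bb A_n$ forces that $\kappa_n$ is $\lambda^+$-supercompact, for every $n$. We put $\Reg=\{\lambda^+\}$.

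\smallskip\noindent
\emph{Global case.} The $\kappa_n$ are indestructible as in Fact~\ref{fact:laver}, $\alpha_0$ is below the first fixed point, and there is no inaccessible cardinal above $\lambda$. We let $\Reg$ be the class of regular cardinals above $\lambda$; all of them are successors. We assume global choice, which can be forced without adding sets.

\subsection{Blocks and ultrafilters}

The next definition and lemma apply in any model of GCH.

\begin{definition}
Let $\alpha<\gamma$ be infinite cardinals, with $\gamma$ a successor. An \emph{$(\alpha,\gamma)$-block} is an $\alpha^+$-directed closed poset $\bb B$ of size at most $\gamma$ that forces GCH and the following statement: there is $x\subseteq\gamma$ such that $V[x]$ has the same cardinals as $V^{\bb B}$ and satisfies $\square(\sigma)$ for all its regular $\sigma\in(\alpha,\gamma]$. We fix a name for such an $x$ and call its value the \emph{witness}.

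A \emph{piece} is a triple $(\alpha,\eta,\bb J)$ where $\alpha$ is a successor cardinal and $\bb J$ is an $(\alpha,\eta)$-block that preserves all cardinals. Its \emph{length} is the order type of the set of cardinals in $(\alpha,\eta]$.
\end{definition}

Models of GCH that contain $\bb J$ and have the same subsets of $\eta$ agree on whether $(\alpha,\eta,\bb J)$ is a piece, once $\bb J$ is coded as a subset of $\eta$.

\begin{lemma}\label{lem:blocks}\leavevmode
\begin{enumerate}
\item $\Coll(\alpha^+,\gamma)$ is an $(\alpha,\gamma)$-block.
\item Let $\alpha<\eta$ be successor cardinals. Let $\bb J$ be $\alpha^+$-directed closed, of size at most $\eta$, and preserve cardinals and GCH. Suppose that for each regular $\sigma\in(\alpha,\eta]$, $\bb J$ is equivalent to a product one of whose factors is $\Coll(\sigma,\sigma)$ as computed in some inner model of GCH. Then $(\alpha,\eta,\bb J)$ is a piece.
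\item Let $\langle\gamma_i:i\le\varepsilon\rangle$ be increasing and continuous, where $\varepsilon<\gamma_1$ is a successor ordinal, and let $\bb B_i$ be a $(\gamma_i,\gamma_{i+1})$-block for $i<\varepsilon$. Then $\bb B=\prod_i\bb B_i$ is a $(\gamma_0,\gamma_\varepsilon)$-block. Moreover $V^{\bb B}$ and $V^{\bb B_i}$ have the same cardinals in $(\gamma_i,\gamma_{i+1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The poset is equivalent to $\Coll(\alpha^+,\gamma)\times(\bb S_{\alpha^+}*\bb T_{\alpha^+})$. Let $x$ code the generic for the first factor together with $\mathcal C_{\alpha^+}$, and apply Lemma~\ref{lem:threads}(2).

(2) View the factor for $\sigma$ as $\bb S_\sigma*\bb T_\sigma$, and let $x$ code all the sequences $\mathcal C_\sigma$. The thread of $\mathcal C_\sigma$ is generic over the model generated by $\mathcal C_\sigma$ and the complementary factor. Here, and in the statement, the factors for different $\sigma$ are understood to be different coordinates of one product, so that this model contains $x$. Apply Lemma~\ref{lem:threads}(2).

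(3) The product $\bb B_{<i}$ has size at most $\gamma_i$ for nonlimit $i$, and at most $\gamma_i^+$ for limit $i$. By Easton's lemma, every $\gamma_{i+1}$-sequence of ordinals in $V^{\bb B}$ lies in the extension of $V^{\bb B_i}$ by $\bb B_{<i}$. For limit $i$, the cardinal $\gamma_i$ is singular, and every shorter sequence is added by a poset of size less than $\gamma_i$. So $\gamma_i^+$ is preserved and $2^{\gamma_i}=\gamma_i^+$. With the bounds on $|\bb B_{<i}|$, this gives GCH and the claim about cardinals.

Let $x$ code the sequence of witnesses $x_i$. Then $V[x]$ has the same cardinals as $V^{\bb B}$. For each $i$, it is contained in the extension of $V[x_i]$ by the $\omega_1$-closed poset $\prod_{k\ne i}\bb B_k$. So the square sequences of $V[x_i]$ have no threads in $V[x]$.
\end{proof}

A \emph{pattern of level $n$} is a nonempty sequence $y=\langle(\alpha^i,\eta^i,\bb J^i):i<\varepsilon\rangle\in V_{\kappa_n}$ of pieces such that $\alpha_n,\varepsilon<\alpha^0$ and $\sup_{k<i}\eta^k<\alpha^i$ for all $i$. Let $\bb B_y$ be the product of the $\bb J^i$ and of the blocks $\Coll(\beta^+,\gamma)$ for the gaps $(\beta,\gamma]$ that the pieces leave in $(\alpha_n,\alpha_{n+1}]$. By Lemma~\ref{lem:blocks}, $\bb B_y$ is an $(\alpha_n,\alpha_{n+1})$-block.

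A set $\mathcal A\subseteq V_{\kappa_n}$ of pieces is \emph{rich} if, for some $\zeta<\kappa_n$, it contains pieces $(\alpha,\eta,\bb J)$ of length at most $\zeta$ with $\alpha$ arbitrarily large below $\kappa_n$.

\begin{lemma}\label{lem:ultrafilters}
There are a set $\mathcal Y_n$ of patterns of level $n$ and a $\kappa_n$-complete ultrafilter $U_n$ on $\mathcal Y_n$ with the following properties. Here $\mathcal A^\sharp$ is the set of $y\in\mathcal Y_n$ that have a term in $\mathcal A$.
\begin{enumerate}
\item In the global case, every $y\in\mathcal Y_n$ has domain $\varepsilon\ge\alpha_n$, and its pieces have length at most $\varepsilon$. For every rich $\mathcal A$ we have $\mathcal A^\sharp\in U_n$.
\item In the local case, every $y\in\mathcal Y_n$ is a single piece with $\eta=\alpha^{+\omega+1}$. In every $\bb A_n$-generic extension, $(\alpha_{n+1},\lambda^+,\bb A_n)$ is a piece, and there is a $\lambda^+$-supercompactness embedding $j$ with critical point $\kappa_n$ such that $\mathcal A^\sharp\in U_n$ whenever $(\alpha_{n+1},\lambda^+,\bb A_n)\in j(\mathcal A)$.
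\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal Y_n$ consist of all patterns as described. Rich sets exist, by Lemma~\ref{lem:blocks}(1) with $\gamma=\alpha^+$. Given fewer than $\kappa_n$ rich sets, list them, with repetitions, in a type $\varepsilon\in[\alpha_n,\kappa_n)$ that exceeds all their bounds $\zeta$. Choosing pieces one after another, we obtain a pattern that meets each of them. So the sets $\mathcal A^\sharp$ generate a $\kappa_n$-complete filter. Extend it to $U_n$ by strong compactness.

(2) Work in an $\bb A_n$-generic extension. Since $\bb A_n\cong\bb A_n\times\bb A_n$, Lemma~\ref{lem:blocks}(2) shows that the triple is a piece. Take any $\lambda^+$-supercompactness embedding with critical point $\kappa_n$, and derive $U_n$ from it using this triple. As $2^{\kappa_n}<\rho_{n+1}$, we have $U_n\in V$. By weak homogeneity, the weakest condition forces that some such embedding induces $U_n$.
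\end{proof}

Let $\bb C(n)$ be the ultraproduct $\prod_y\bb B_y/U_n$. It is $\rho_n$-directed closed and has size at most $\alpha_{n+1}$. Put $\bb C=\prod_n\bb C(n)$ and $\bb L=\bb C\times\bb K$, and view $\bb L$ as a product over $\omega$. By Fact~\ref{fact:basic}(3), $\bb L_{>n}\simeq\bb K_{>n}$.

Let $\bb L/\fin=\bb C/\fin\times\bb K/\fin$ be $\bb L$ ordered by extension on all but finitely many coordinates. It has size $\lambda^+$ and is a projection of every $\bb L_{\ge n}$. So it adds no sequences of ordinals of length less than $\lambda$, and, as $\lambda$ is singular, none of length $\lambda$. We write $\Gamma\times\Gamma'$ for a generic filter and put
\[
V_1=V[\Gamma],\qquad V_2=V[\Gamma\times\Gamma'].
\]
Only $\Gamma$ will belong to the final model. The quotient $\bb C_{\ge n}/\Gamma$ consists of the conditions whose class modulo finite lies in $\Gamma$, and similarly for $\bb L$.

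\subsection{Generic preservation of stationary sets at all cardinals}

Over $V_1$ we now add $\square(\theta)$ for all $\theta\in\Reg$. We first specify the collapses that the stationary sets will have to survive. For a set $e$ of cardinals, put $e^+=\{\zeta^+:\zeta\in e\}$, computed in $V$.

\begin{definition}
The \emph{ladders} of $\theta=\nu^+\in\Reg$ are the following pairs $(\Omega,\dot c)\in V$ of a poset and a name for a subset of $\Reg\cap\theta$.
\begin{enumerate}
\item[(a)] If $\nu=\lambda$: the pair $(\bb K/\fin,\emptyset)$.
\item[(b)] If $\nu$ is regular: $\Omega$ is trivial and $c=\{\nu\}$.
\item[(c)] If $\cf\nu<\lambda<\nu$: $\Omega$ is trivial and $c=e^+$, where $e$ is any club in $\nu$ of order type less than $\lambda$ consisting of cardinals above $\lambda$.
\item[(d)] If $\lambda<\mu=\cf\nu<\nu$: fix for each $m$ a $\Coll(\rho_m,\mu)$-name $\dot e_m$ for a club in $\nu$ of order type $\rho_m$ consisting of $V$-cardinals above $\mu$. For each $n<\omega$ there is one ladder,
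\[
\Omega_n=\prod_{m\ge n}\Coll(\rho_m,\mu),\qquad c_n=\Big(\bigcap_{m\ge n}e_m\Big)^+ .
\]
\end{enumerate}
\end{definition}

In (d), $\Omega_n$ is $\rho_n$-directed closed of size $\mu$, the intersection is a club of order type $\rho_n$, and $c_n\subseteq c_{n+1}$. In (b)--(d), $c$ is cofinal in $\Reg\cap\theta$ and $|\Omega|<\min c$. If $\nu'<\nu$ is a limit point of $c$, then $c\cap\nu'$ belongs to $V$ and is a ladder of $\nu'^+$ of type (c). This last property is the reason for using generic clubs in (d). Each $\theta$ has at most $\theta$ ladders.

We define a full support iteration with stages $\theta\in\Reg$. Its part below $\theta$ is $\bb R_{<\theta}$. Stage $\theta$ is built from posets $\bb Q_{\theta,\xi}$ for $\xi\le\theta^+$. We put $\bb R_{\theta,\xi}=\bb R_{<\theta}*\bb Q_{\theta,\xi}$ and $\bb R_\theta=\bb R_{\theta,\theta^+}$, and denote the generic filters by $G_{<\theta}$, $G_{\theta,\xi}$ and $G_\theta$. The definitions below, Lemma~\ref{lem:flat}, and the preservation of cardinals and GCH are established together, by induction on $(\theta,\xi)$.

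\smallskip\noindent\emph{The iterands.}
In $V_1[G_{<\theta}]$, a condition of $\bb Q_{\theta,\xi}$ is a pair $(s,r)$ such that $s\in\bb S_\theta$, $r$ is a function with $\dom r\in[\xi]^{<\theta}$, and for $\zeta\in\dom r$, $r(\zeta)$ is a nonempty closed bounded subset of $\theta$ with
\[
(s,r\restr\zeta)\Vdash r(\zeta)\cap\dot S_{\theta,\zeta}=\emptyset .
\]
The order is end-extension in every coordinate. The names $\dot S_{\theta,\zeta}$ are chosen below.

\smallskip\noindent\emph{The threading and collapsing forcing.}
The poset $\bb Z_\theta\in V_1[G_{\theta,0}]$ has a coordinate $\sigma$ for each $\sigma\le\theta$ in $\Reg$, and a coordinate $(\sigma,\gamma)$ for each pair $\sigma\le\gamma\le\theta$ in $\Reg$. A condition is a function $z$ with
\[
z(\sigma)\in\bb T_\sigma,\qquad z(\sigma,\gamma)\in\Coll(\sigma,\gamma)^{V_1[G_{<\sigma}]}.
\]
We require that $z$ be the value of a sequence of names $\dot z\in V_1$ in which $\dot z(\sigma)$ and $\dot z(\sigma,\gamma)$ are $\bb R_{<\sigma}$-names. The order is coordinatewise. Restricting to the coordinates with $\sigma>\beta$ gives $z^{>\beta}$ and a direct factor $\bb Z_\theta^{>\beta}$.

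The pairs $(p,\dot z)$ with $p\in\bb R_{\theta,\xi}$ and $p\Vdash\dot z\in\bb Z_\theta$ form a dense subset $\bb M_{\theta,\xi}$ of $\bb R_{\theta,\xi}*\bb Z_\theta$. We put $\bb M_\theta=\bb M_{\theta,\theta^+}$. For $\beta\in\Reg\cap\theta$, the poset $\bb M^{>\beta}_{\theta,\xi}\in V_1[G_\beta]$ is defined in the same way from the tail of the iteration and $\bb Z_\theta^{>\beta}$.

A set $c$, possibly in an outer model, \emph{retains} all coordinates $\sigma$, and those coordinates $(\sigma,\gamma)$ for which $c\cap[\sigma,\gamma)=\emptyset$. Let $z|c$ be the restriction of $z$ to the retained coordinates, and let $\bb Z^c_\theta=\{z|c:z\in\bb Z_\theta\}$. The map $z\mapsto z|c$ is a projection. Indeed, if $z'|c\le z|c$, use the value of $z'$ wherever it extends that of $z$, and the value of $z$ elsewhere. In the same way $\bb Z^c_\theta$ projects onto $\bb Z^{c'}_\theta$ when $c\subseteq c'$.

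\smallskip\noindent\emph{The sets to be destroyed.}
In $V_1[G_{\theta,\xi}]$, a set $S\subseteq\theta$ is \emph{fragile} if for every ladder $(\Omega,\dot c)$ of $\theta$, the poset $\Omega*\bb Z_\theta^{\dot c}$ forces that $S$ is disjoint from a club.

By GCH, $\bb R_{<\theta}$, $\bb Z_\theta$ and the $\bb Q_{\theta,\xi}$ for $\xi<\theta^+$ have size at most $\theta$. A $\Delta$-system argument shows that $\bb R_\theta$ is $\theta^+$-c.c., and it has size $\theta^+$. So bookkeeping can present every nice $\bb R_\theta$-name for a subset of $\theta$ at unboundedly many $\xi<\theta^+$. We let $S_{\theta,\xi}$ be the presented set if it is fragile in $V_1[G_{\theta,\xi}]$, and $\emptyset$ otherwise. For each ladder $d$ of $\theta$, fix a name $\dot E^d_{\theta,\xi}$ for a club witnessing that $S_{\theta,\xi}$ is fragile.

\begin{definition}
Let $d=(\Omega,\dot c)$ be a ladder of $\theta>\lambda^+$. In $V_1[G_{\theta,\xi}]$, a condition $z\in\bb Z_\theta$ \emph{secures $\delta$ for $(d,\xi)$} if
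\[
(1_\Omega,\ z^{>\gamma}|\dot c)\Vdash\delta\in\dot E^d_{\theta,\xi}\qquad\text{for every }\gamma\in\Reg\cap\theta .
\]
For $\theta=\lambda^+$ the notion is defined in $V_2[G_{\theta,\xi}]$. It means that $z$ forces $\delta$ into $\dot E^d_{\theta,\xi}$, with $\Gamma'$ used as the generic filter for $\Omega$.
\end{definition}

The ordinals secured by $z$ form a closed set disjoint from $S_{\theta,\xi}$, and this set grows when $z$ is strengthened. For $\theta>\lambda^+$ it depends only on $z^{>\gamma}$, for any $\gamma\in\Reg\cap\theta$.

A \emph{plan} is a function in $V$ that assigns to each $\sigma=\nu^+\in\Reg$ a nonempty set $\mathcal D_\sigma$ of fewer than $\nu$ ladders of $\sigma$. Given a plan, we call $(p,\dot z)$ \emph{flat} if at each of its stages $\sigma$, writing $p(\sigma)=(s,r)$, the condition $p\restr\sigma$ forces:
\begin{itemize}
\item $z(\sigma)$ is the last entry of $s$, or both are empty;
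\item for all $\zeta\in\dom r$ and $d\in\mathcal D_\sigma$, $(s,r\restr\zeta)$ forces that the restriction of $z$ to $\bb Z_\sigma$ secures $\max r(\zeta)$ for $(d,\zeta)$.
\end{itemize}

\begin{lemma}\label{lem:flat}
Fix a plan, $\theta\in\Reg$ and $\xi\le\theta^+$.
\begin{enumerate}
\item For $\beta\in\Reg\cap\theta$, in $V_1[G_\beta]$ the flat conditions form a dense $\beta^+$-directed closed subset of $\bb M^{>\beta}_{\theta,\xi}$.
\item In $V_2$ the flat conditions form a dense $\lambda^+$-directed closed subset of $\bb M_{\theta,\xi}$.
\item Let $(\Omega,\dot c)$ be a ladder of $\theta>\lambda^+$, and force with $\Omega*\bb Z^{\dot c}_\theta$ over $V_1[G_{\theta,\xi}]$. The cardinals left in $(\min c,\theta]$ are the $\beta^+$ for $\beta\in c$, and the $\zeta,\zeta^+$ for limit points $\zeta<\theta$ of $c$. In particular $\theta$ stays regular. GCH holds from $|\min c|$ on.
\end{enumerate}
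\end{lemma}

\begin{proof}
\emph{Clause (3) follows from clause (1).} Let $\beta\in c$. No retained coordinate $(\sigma,\gamma)$ has $\sigma\le\beta<\gamma$. So the extension in (3) is contained in an extension of $V_1[G_\beta]$ by $(\Omega*\bb Z_\beta^{\dot c})\times\bb M^{>\beta}_{\theta,\xi}$, and it contains the generic for the first factor. That factor has a dense set of size at most $\beta$. By Easton's lemma, it adds all the new $\beta$-sequences of ordinals. Hence $\beta^+$ is preserved and $2^\beta=\beta^+$. A limit point $\zeta$ of $c$ is singular, so it follows that $\zeta^+$ is preserved and $2^\zeta=\zeta^{\cf\zeta}=\zeta^+$. If $\beta<\beta'$ are consecutive in $c$, the coordinate $(\beta^+,\beta')$ collapses $\beta'$ to $\beta^+$. Finally, the forcing has size at most $\theta$, so GCH persists from $\theta$ on.

\smallskip
\emph{Closure.} Let $\{(p_a,\dot z_a)\}_a$ be a directed family of flat conditions of the permitted size. In (2) this family belongs to $V_1$. We define a lower bound $(p,\dot z)$ by recursion on $\sigma$. Suppose that $p\restr\sigma$ is below every $p_a\restr\sigma$. Argue under this condition, writing $p_a(\sigma)=(s_a,r_a)$. Put
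\[
z(\sigma)=\bigcup_a z_a(\sigma),\qquad z(\sigma,\gamma)=\bigcup_a z_a(\sigma,\gamma).
\]
If there is a longest $s_a$, call it $s$. Otherwise let $s$ be $\bigcup_a s_a$ followed by the entry $z(\sigma)$. This is coherent, because each $z_a(\sigma)$ is the last entry of $s_a$.

For $\zeta\in\bigcup_a\dom r_a$, let $r(\zeta)$ be $\bigcup_a r_a(\zeta)$ together with its supremum. Assume inductively that $(s,r\restr\zeta)$ is a condition. It extends each $(s_a,r_a\restr\zeta)$, so it forces that $z$ secures each $\max r_a(\zeta)$. Therefore it forces that $z$ secures $\max r(\zeta)$, and so that $r(\zeta)$ avoids $S_{\sigma,\zeta}$. Thus the recursion continues, and the resulting condition is flat.

\smallskip
\emph{Density.} We begin with a reduction. To prove density above $\beta$, it is enough to prove it above some $\beta'\in\Reg\cap[\beta,\theta)$. Indeed, replace the part of a given condition above $\beta'$ by a name for a flat extension, and then use the induction hypothesis on the stages up to $\beta'$. The second step does not affect flatness above $\beta'$. In the same way, (2) for $\theta>\lambda^+$ follows from (1) and from (2) for $\lambda^+$.

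So we prove (1), and (2) for $\theta=\lambda^+$. In (1), with $\theta=\nu^+$, we may assume that $\beta\ge\cf\nu$ and $\beta\ge|\mathcal D_\theta|$.

Suppose $\xi=0$. We first make the condition flat below $\theta$. If $\nu$ is regular, this is the induction hypothesis. If $\nu>\lambda$ is singular, apply the induction hypothesis along a cofinal sequence in $\Reg\cap\nu$ of length $\cf\nu\le\beta$. This gives a descending sequence of flat conditions below longer and longer restrictions of the given one; use closure at limits and at the end. Coordinates $(\sigma,\gamma)$ with $\gamma$ beyond the current stage are left unchanged. Then choose names for extensions of $s$ and $z(\theta)$ such that $z(\theta)$ is the last entry of $s$.

Suppose $\xi$ is a limit ordinal. If $\cf\xi\ge\theta$, extend the condition to decide a bound for $\dom r$ below $\xi$, and use the induction hypothesis. If $\cf\xi<\theta$, we may assume in (1) that $\cf\xi\le\beta$. Apply the induction hypothesis along a cofinal sequence in $\xi$, using closure as before.

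For the step from $\xi$ to $\xi+1$ we use the following statement about $N=V_1[G_{\theta,\xi}]$.
\begin{quote}
$(*)$ Let $H\subseteq\bb Z_\theta^{>\beta}$ be $N$-generic. For unboundedly many $\delta<\theta$, some $z\in H$ secures $\delta$ for all $(d,\xi)$ with $d\in\mathcal D_\theta$.
\end{quote}
For $\theta=\lambda^+$, the corresponding statement over $V_2$ says only that $\dot E^d_{\theta,\xi}$ is unbounded. Granting $(*)$, take a condition at $\xi+1$. Extend its restriction to $\xi$ so that, for some $\delta$, the extension forces $\max r(\xi)<\delta$ and its $\bb Z$-part secures $\delta$. Extend again to a flat condition, and add $\delta$ to $r(\xi)$. The result is a flat condition. The same argument can put $\xi$ into $\dom r$ and make $\delta$ arbitrarily large. So coordinate $\xi$ adds a club disjoint from $S_{\theta,\xi}$.

It remains to prove $(*)$. Fix $d=(\Omega,\dot c)\in\mathcal D_\theta$ and $\gamma\in\Reg\cap[\beta,\theta)$, and let $o\subseteq\Omega$ be generic over $N[H]$. By (3) at $(\theta,\xi)$, $\theta$ is regular in $N[o][H^{>\gamma}|c]$. The remaining factor of $\bb Z^c_\theta$ has size at most $\min(c\setminus\gamma)<\theta$. So the ordinals that its weakest condition forces into $\dot E^d_{\theta,\xi}$ form a club $E'$.

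In $N[H^{>\gamma}]$ we have $\cf\theta>\gamma\ge|\Omega|$, by (1) at $(\theta,\xi)$. So the ordinals that $1_\Omega$ forces into $E'$ form a club $E_{d,\gamma}\in N[H^{>\gamma}]$. Let $d$ range over $\mathcal D_\theta$, and $\gamma$ over a cofinal subset of $\Reg\cap[\beta,\theta)$ of size at most $\beta$. Since $\cf\theta>\beta$ in $N[H]$, the intersection of the $E_{d,\gamma}$ is a club.

Let $z\in H$ force that $\delta$ belongs to this intersection. As $E_{d,\gamma}$ depends only on $H^{>\gamma}$, the condition $z^{>\gamma}$ forces $\delta\in\dot E_{d,\gamma}$. Since restriction to $c$ is a projection, $(1_\Omega,z^{>\gamma}|\dot c)$ forces $\delta\in\dot E^d_{\theta,\xi}$. So $z$ secures $\delta$.
\end{proof}

For $\theta>\lambda^+$ the full poset $\bb Z_\theta$ collapses $\theta$. We therefore need closure for its restriction to a ladder as well.

\begin{lemma}\label{lem:ladderclosed}
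Let $(\Omega,\dot c)$ be a ladder of $\theta>\lambda^+$, where $\Omega$ is $\rho_n$-closed, and let $o\subseteq\Omega$ be $V_2$-generic. In $V_2[o]$, the poset $\bb R_\theta*\bb Z_\theta^c$ has a dense $\rho_n$-directed closed subset.
\end{lemma}

\begin{proof}
Choose a plan with $\mathcal D_\theta=\{(\Omega,\dot c)\}$ such that, for singular $\nu'$ with $\lambda^+<\nu'^+<\theta$, the set $\mathcal D_{\nu'^+}$ contains every possible value of $\dot c\cap\nu'$ that is unbounded in $\nu'$. If there are such values, their number is at most $|\Omega|<\nu'$.

In $V_2[o]$, choose $d_\sigma\in\mathcal D_\sigma$ for each $\sigma=\nu'^+<\theta$, taking $d_\sigma=c\cap\nu'$ if $\nu'$ is a limit point of $c$. Whether $z$ secures an ordinal for $d_\sigma$ depends only on $z|c$. This is clear if $\nu'$ is a limit point of $c$ or $\nu'=\lambda$. Otherwise $c$ retains all coordinates of $\bb Z_\sigma^{>\gamma}$ for some $\gamma\in\Reg\cap\sigma$.

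Weaken the definition of flatness as follows. At $\sigma<\theta$, use only $d_\sigma$. At $\theta$, ask only that $z|c$ force $\max r(\zeta)$ into the relevant club, with $o$ as the generic filter for $\Omega$. The conditions $(p,\dot z|c)$ with $(p,\dot z)$ flat in this weaker sense are dense, by Lemma~\ref{lem:flat}(2).

Given a directed set of fewer than $\rho_n$ of them, choose corresponding $(p_a,\dot z_a)\in\bb M_\theta$. This family lies in $V_1$. Repeat the construction of the lower bound, now putting $z(\sigma,\gamma)=\emptyset$ if the union is not a function. That does not happen at retained coordinates, and only those are used in the verification.
\end{proof}

Let $W=V_1[G]$ be the extension by the whole iteration, and put $W_\theta=V_1[G_\theta]$.

\begin{corollary}\label{cor:W}
$W$ is a model of ZFC and GCH with the same cardinals and the same $\lambda$-sequences of ordinals as $V$. For every $\theta\in\Reg$:
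\begin{enumerate}
\item all subsets of $\theta$ in $W$ lie in $W_\theta$, and $\square(\theta)$ holds in $W$;
\item if $S\subseteq\theta$ is stationary in $W$, then for some ladder $(\Omega,\dot c)$ of $\theta$, some condition of $\Omega*\bb Z^{\dot c}_\theta$ forces over $W_\theta$ that $S$ is stationary.
\end{enumerate}
\end{corollary}

\begin{proof}
$\bb R_\theta$ is $\theta^+$-c.c.\ of size $\theta^+$. By Lemma~\ref{lem:flat}, the rest of the iteration is a projection of a $\theta^+$-closed forcing, and in $V_2$ the whole iteration is a projection of a $\lambda^+$-closed forcing. The usual factor arguments for Easton iterations give the first sentence and the first part of (1). The poset $\bb M_\theta$ adds no $\omega$-sequences over $V_2$, and it adds a $W_\theta$-generic filter for $\bb T_\theta$. So $\mathcal C_\theta$ has no thread in $W$, by Lemma~\ref{lem:threads}(2).

If (2) fails, then $S$ is fragile in $W_\theta$. This is witnessed by at most $\theta$ names, each of size at most $\theta$. Hence $S$ is fragile in $V_1[G_{\theta,\xi}]$ for all large $\xi<\theta^+$, and some coordinate of $\bb Q_{\theta,\theta^+}$ has destroyed its stationarity.
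\end{proof}

\subsection{The Prikry forcing}

A \emph{stem of length $n$} is a sequence $t=\langle(y_i,b_i):i<n\rangle$ with $y_i\in\mathcal Y_i$ and $b_i\in\bb B_{y_i}$. There are at most $\alpha_n$ of them. An \emph{$n$-tail} is a sequence $F=\langle F_m:m\ge n\rangle$ of functions such that $\dom F_m\in U_m$, $F_m(y)\in\bb B_y$, and
\[
[F]=\langle[F_m]_{U_m}:m\ge n\rangle\in\bb C_{\ge n}/\Gamma .
\]
We write $F'\le F$ if for all $m$, $\dom F'_m\subseteq\dom F_m$ and $F'_m(y)\le F_m(y)$ on $\dom F_m'$.

\begin{definition}
A condition of $\bb P$ of length $n$ has the form $t\cat F$, for a stem $t$ of length $n$ and an $n$-tail $F$. A condition $t'\cat F'$ of length $k\ge n$ extends it if:
\begin{itemize}
\item $y_i'=y_i$ and $b'_i\le b_i$ for $i<n$;
\item $y'_i\in\dom F_i$ and $b'_i\le F_i(y'_i)$ for $n\le i<k$;
\item $F'\le F_{\ge k}$.
\end{itemize}
\end{definition}

The poset $\bb P$ belongs to $V_1$ and has size $\lambda^+$. An $n$-tail $F$ \emph{captures} an open set $D\subseteq\bb P$ if, for every stem $t$ of length $k\ge n$,
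\[
t\cat F'\in D\text{ for some }F'\le F_{\ge k}\quad\Longrightarrow\quad t\cat F_{\ge k}\in D .
\]

\begin{lemma}\label{lem:capture}
Let $\theta\in\Reg$ and $n<\omega$.
\begin{enumerate}
\item Let $g\subseteq\bb C_{\ge n}/\Gamma$ be $W_\theta$-generic. Any family in $W_\theta$ of at most $\alpha_n$ open subsets of $\bb P$ is captured by a single $n$-tail $F$ with $[F]\in g$.
\item $\bb P$ is $\lambda^+$-c.c.\ in $W$.
\item $\bb L_{\ge n}/(\Gamma\times\Gamma')$ is $\lambda^+$-c.c.\ in every extension of $V_2$ by $\bb M_{\lambda^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:flat}(2), $\bb L_{\ge k}*\bb M_\theta$ has a dense $\rho_k$-closed subset. So $W_\theta[g_{\ge k}]$ has the same $\alpha_k$-sequences of ordinals as $V$. In this model, any $\alpha_k$ members of $g_{\ge k}$ therefore have a lower bound in $g_{\ge k}$.

For $D$ in the family and a stem $t$ of length $k\ge n$, consider the set of $l\in\bb C_{\ge k}/\Gamma$ that either extend $[F']$ for some $F'$ with $t\cat F'\in D$, or are incompatible with all such $[F']$. This set is dense and open. For each $k$, some member of $g_{\ge k}$ lies in all these $\alpha_k$ sets. Take a lower bound $l\in g$ of the resulting countably many conditions.

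Whenever $l_{\ge k}$ satisfies the first alternative for $(D,t)$, choose a corresponding $F^{D,t}$. By the completeness of $U_m$, we can represent $l(m)$ by a function $F_m$ that is pointwise below $F^{D,t}_m$ for all these pairs with $t$ of length at most $m$. Then $F$ is as required.

(2) Let $\tau$ name an ordinal, and let the $0$-tail $F$ capture the set of conditions deciding $\tau$. Suppose that $q\Vdash\tau=v$. Since $\Gamma$ is a filter, $q$ has an extension $t\cat F'$ with $F'\le F_{\ge k}$ for some $k$. Then $t\cat F_{\ge k}\Vdash\tau=v$. There are $\lambda$ stems, so $\tau$ has at most $\lambda$ possible values. Apply this to a name for the index of the generic element of a maximal antichain.

(3) Repeat both arguments with $\bb L$ in place of $\bb C$. The stems of length $k$ are now the members of the product of the coordinates of $\bb L$ in $[n,k)$, and no representatives need to be chosen.
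\end{proof}

Let $G_{\bb P}\subseteq\bb P$ be $W$-generic. It determines patterns $y_n$ and filters $h_n\subseteq\bb B_{y_n}$. Once $y_0,\dots,y_{n-1}$ are fixed, $\bb P$ is the product of $\prod_{i<n}\bb B_{y_i}$ and its own version on the levels $\ge n$. So $h_{<n}=\prod_{i<n}h_i$ is generic for that finite product.

\begin{lemma}\label{lem:prikry}
Every subset of $\alpha_n$ in $W[G_{\bb P}]$ belongs to $V[h_{<n}]$.
\end{lemma}

\begin{proof}
By Easton's lemma it is enough to place the set in some $V[h_{<k}]$. So, increasing $n$, we consider a condition $p$ of length $n$ and a name $\dot a$ for a subset of $\alpha_n$. Take a generic $g\subseteq\bb C_{\ge n}/\Gamma$ containing the class of the tail of $p$. Let $F$ be below that tail, with $[F]\in g$, and capture the set of conditions deciding ``$\xi\in\dot a$'' for each $\xi<\alpha_n$.

For a stem $t$ of length $k\ge n$, give $(\xi,t)$ the colour yes, no or undecided, according to what $t\cat F_{\ge k}$ forces about ``$\xi\in\dot a$''. This colouring has size $\lambda$, so it lies in $V$.

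Let $m\ge n$ and $y\in\mathcal Y_m$. Call $b\in\bb B_y$ \emph{stable} if, for all $\xi$ and all $t$ of length $m$, strengthening $b$ does not change the colour of $(\xi,t\cat(y,b))$. Stable conditions are dense, as $\bb B_y$ is $\rho_m$-closed. By genericity there is $F'\le F$ with $[F']\in g$ all of whose values are stable. Shrink the domains so that the colour of $(\xi,t\cat(y,F'_m(y)))$ does not depend on $y$.

Suppose that $(\xi,t\cat(y,b))$ is coloured yes or no, where $t$ has length $m$ and $b\le F'_m(y)$. Then all pairs $(\xi,t\cat(y',F'_m(y')))$ have that colour. So $t\cat F'_{\ge m}$ decides ``$\xi\in\dot a$'' in the same way, and by capturing $(\xi,t)$ has that colour too.

Let $p'$ be $p$ with its tail replaced by $F'$. If $q\le p'$ decides ``$\xi\in\dot a$'', then its stem is coloured accordingly. By the previous paragraph, so is the restriction of that stem to $n$. Thus $p'$ forces that $\dot a$ can be computed from the colouring and $h_{<n}$.
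\end{proof}

Let $x_n\in V[h_n]$ be the witness of the block $\bb B_{y_n}$. The model produced by the construction is
\[
N=W[\langle x_n:n<\omega\rangle]\subseteq W[G_{\bb P}].
\]

\begin{lemma}\label{lem:cardinals}
$N$ has the same cardinals as $W[G_{\bb P}]$, has the same subsets of $\alpha_0$ as $V$, and satisfies GCH. In the local case $\lambda=\aleph_{\omega^2}^N$. In the global case $\lambda$ is the first fixed point of the aleph function in $N$.
\end{lemma}

\begin{proof}
The filter $h_{<n}$ is generic over $V[h_n]$ for a poset of size at most $\alpha_n$. So by Lemma~\ref{lem:prikry}, the cardinals of $W[G_{\bb P}]$ in $(\alpha_n,\alpha_{n+1}]$ are those of $V[h_n]$, hence those of $V[x_n]$, and GCH holds at them. From $\lambda$ on, use that $\bb P$ is $\lambda^+$-c.c.\ of size $\lambda^+$. GCH passes to an inner model with the same cardinals. The claim about $\alpha_0$ is Lemma~\ref{lem:prikry} for $n=0$.

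In the local case, the cardinals left in each $(\alpha_n,\alpha_{n+1}]$ have order type $\omega+3$. So $\lambda=\aleph_{\omega^2}$.

In the global case, let $y_n$ have domain $\varepsilon$. The set of cardinals left in $(\alpha_n,\alpha_{n+1}]$ has size $|\varepsilon|\ge\alpha_n$ in $V$. So $\lambda$ is a fixed point. The first factor of $\bb B_{y_n}$ makes $|\varepsilon|\le\rho_n$. So each cardinal of $N$ in this interval is $\aleph_i$ for some $i<(\rho_n^+)^N$. As $\rho_n$ is a successor cardinal, none of them is a fixed point.
\end{proof}

\section{Square and Delta reflection in the final model}\label{sec:main}

\begin{lemma}\label{lem:squares}
In $N$, $\square(\sigma)$ holds for every regular $\sigma\in(\alpha_0,\lambda)$ and every $\sigma\in\Reg$.
\end{lemma}

\begin{proof}
For $\sigma\in\Reg$, use Corollary~\ref{cor:W}, Lemma~\ref{lem:capture}(2) and Lemma~\ref{lem:threads}(3).

Let $\sigma\in(\alpha_n,\alpha_{n+1}]$ be regular in $N$. Take a $\square(\sigma)$-sequence of $V[x_n]$ and suppose that it has a thread $D\in N$. Let $G'$ consist of $\Gamma$, a long enough initial segment of $G$, and the part of $G_{\bb P}$ on the levels above $n$. Then $D\in V[x_n][h_{<n}][G']$. By Lemma~\ref{lem:prikry}, also $D\in V[x_n][h_{<n}][h_n]$. The filters $G'$ and $h_n$ are mutually generic over $V[x_n][h_{<n}]$, so $D$ lies in that model. But it is an $\omega_1$-closed extension of $V[x_n]$, contrary to Lemma~\ref{lem:threads}(3).
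\end{proof}

\begin{lemma}\label{lem:delta}
In $N$, $\Delta_{\lambda,\theta}$ holds for every $\theta\in\Reg$.
\end{lemma}

\begin{proof}
Let $\theta=\nu^+$. Let $\dot S,\dot A\in W_\theta$ be $\bb P$-names. Suppose that $p\in\bb P$ forces that $\dot S\subseteq(E^\theta_{<\lambda})^W$ meets every club of $W$, and that $\dot A$ is an algebra on $\theta$ with $\mu$ operations, where $\omega\le\mu<\lambda$. We find $q\le p$ and $X\in V$ such that $q$ forces the following: the subalgebra $Y$ generated by $X$ has as its order type a regular cardinal below $\lambda$, and $\dot S\cap Y$ is stationary in $\sup Y$.

This is enough. By the chain condition, any instance $S,A\in N$ of $\Delta_{\lambda,\theta}$ has such names. The subalgebra $Y$ then belongs to $N$, and regularity and stationarity pass down from $W[G_{\bb P}]$ to $N$.

\medskip\noindent\emph{Step 1: a stationary trace of $\dot S$.}
For some regular $\chi<\lambda$, the set
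\[
S^*=\{\delta<\theta:\cf\delta=\chi\text{ and some }q\le p\text{ forces }\delta\in\dot S\}
\]
is stationary in $W_\theta$. By Corollary~\ref{cor:W}, there are a ladder $(\Omega,\dot c)$ and a generic filter $o*H\subseteq\Omega*\bb Z^{\dot c}_\theta$ such that $S^*$ is stationary in $W_\theta[o][H]$. Choose $n_0$ with $\chi,\mu<\kappa_{n_0}$. If the ladder has type (c), require also that the order type of $c$ be less than $\kappa_{n_0}$. If it has type (d), require that $n_0$ be at least its index.

Force further to add $g\times k\subseteq(\bb C_{\ge n_0}/\Gamma)\times\bb K_{\ge n_0}$. If $\theta=\lambda^+$, do this with the quotient over $\Gamma'=o$. The set $S^*$ stays stationary and $\theta$ stays regular. This follows from Lemma~\ref{lem:capture}(3) if $\theta=\lambda^+$, and from the size of the poset otherwise.

For $\delta\in S^*$, take $q\le p$ forcing $\delta\in\dot S$. The class of its tail modulo finite is in $\Gamma$, so a final segment of that tail represents a member of $g$. By lengthening the stem we may assume that $q=s\cat f\cat F$, where $s$ is a stem of some length $n\ge n_0$, $f$ is the function at level $n$, and $F$ is an $(n+1)$-tail with $[F]\in g_{>n}$. There are only $\lambda$ pairs $(s,f)$. So we can fix $n$, $s$ and $f$ such that
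\[
S'=\{\delta\in S^*:\text{for some }F\text{ with }[F]\in g_{>n},\ s\cat f\cat F\le p\text{ and }s\cat f\cat F\Vdash\delta\in\dot S\}
\]
is stationary. Note that $S'\in W_\theta[g_{>n}]$. Put $\kappa=\kappa_n$ and $\rho=\rho_{n+1}=\kappa^{++}$.

\medskip\noindent\emph{Step 2: coding the algebra.}
By a \emph{term} we mean one of the $\mu$ formal terms in the language of $\dot A$, applied to a tuple of ordinals below $\theta$. We identify a term $\tau$ with the name for its value. By the chain condition, there is a function $b\in W_\theta$ with $\Vdash\tau<b(\tau)<\theta$.

In $W_\theta[g_{>n}]$, choose for each $\tau$ an $(n+1)$-tail $F^\tau$ with $[F^\tau]\in g_{>n}$ that captures the set of conditions deciding $\tau$. Put
\[
e_\tau=\{(t,v): t\text{ is a stem of some length }m>n\text{ and }t\cat F^\tau_{\ge m}\Vdash\tau=v\}.
\]
This is a function of size at most $\lambda$ in $W_\theta$, so it belongs to $V$.

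In $V$ we define, for each $\beta<\theta$, a list $\langle u_{\beta,i}:i<\nu\rangle$ of partial functions from stems to $\beta$. If $\cf\nu>\lambda$, then $\nu^\lambda=\nu$ and we list all of them. If $\cf\nu<\lambda$, then $\cf\nu<\kappa$. In that case write $\beta$ as a union of $\cf\nu$ sets of size less than $\nu$, and list the partial functions from the stems of one length into one of these sets. By GCH there are at most $\nu$ of those. In both cases we can choose sets $I(\tau,\beta)\subseteq\nu$ of size less than $\kappa$ such that
\begin{equation}\label{eq:code}
\{(t,v)\in e_\tau:v<\beta\}=\bigcup_{i\in I(\tau,\beta)}u_{\beta,i}.
\end{equation}
We take the function $I$ in $W_\theta[g_{>n}]$.

\medskip\noindent\emph{Step 3: restoring supercompactness.}
We find a model $V^*$ of GCH and a poset $\bb J\in V^*$ with these properties:
\begin{itemize}
\item $V^*$ is a $\rho$-directed closed generic extension of $V$ containing $S'$, $b$ and $I$;
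\item in $V^*$, $(\kappa^+,\theta,\bb J)$ is a piece of length less than $\kappa$;
\item $\bb J$ forces over $V^*$ that $S'$ is stationary.
\end{itemize}
For ladders of types (a) and (c), let $\bb Y$ be the factor of $\bb Z^c_\theta$ formed by the retained collapse coordinates $(\sigma,\gamma)$. The canonical isomorphisms $\Coll(\sigma,\gamma)\cong\Coll(\sigma,\gamma)^2$ give $\bb Z^c_\theta\cong\bb Z^c_\theta\times\bb Y$. Split $H$ accordingly as $H^0\times H^1$. The second factor is the spare copy that will supply the squares.

\emph{Type (a).} Here $\theta=\lambda^+$ and $\bb Y=\Coll(\lambda^+,\lambda^+)$. Split $k_{>n}$ in the same way as $k^0\times k^1$. The objects $S'$, $b$ and $I$ are coded by subsets of $\lambda^+$. By the chain condition of $\bb R_\theta$, for some $\xi<\lambda^{++}$ they lie in
\[
V^*=V[g_{>n}\times k^0][G_{\theta,\xi}][H^0].
\]
Apply Lemma~\ref{lem:flat}(2), with the filter induced by $k^0$ in the role of $\Gamma'$. Together with Fact~\ref{fact:basic}(3), it gives $\bb M_{\theta,\xi}\simeq\Coll(\lambda^+,\lambda^+)^V$. As $\bb L_{>n}\simeq\bb K_{>n}$, the model $V^*$ is an $\bb A_n$-generic extension of $V$. Let $\bb J=\bb A_n$. It gives a piece, as in Lemma~\ref{lem:ultrafilters}(2). The set $S'$ is stationary in the $\bb J$-generic extension $V^*[k^1\times H^1]$, so by weak homogeneity $\bb J$ forces this.

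\emph{Type (c).} Add a generic filter $w$ for $\Coll(\rho,\min c)^V$, a poset of size less than $\theta$. Put
\[
V^*=V[g_{>n}\times k_{>n}\times w][G_\theta][H^0].
\]
This is a $\rho$-directed closed extension of $V$, by Lemma~\ref{lem:ladderclosed}. Let $\bb J'=\Coll(\rho,\rho)\times\bb Y$. It is $\rho$-directed closed in $V^*$, because any family of fewer than $\rho$ sequences of names lies in $V_1$.

By Lemma~\ref{lem:flat}(3), both $V^*$ and its $\bb J'$-extensions satisfy GCH. In both, the cardinals in $(\kappa^+,\theta]$ are $\rho$ and those listed in that lemma, so there are fewer than $\kappa$ of them. For each regular $\sigma>\rho$ among them, $\bb Y$ has the coordinate $(\sigma,\sigma)$. So $(\kappa^+,\theta,\bb J')$ is a piece, by Lemma~\ref{lem:blocks}(2). The set $S'$ is stationary in $V^*[H^1]$, and stays so after $\Coll(\rho,\rho)$. Let $\bb J$ be $\bb J'$ below a condition forcing that $S'$ is stationary.

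\emph{Types (b) and (d).} In type (d), replace the ladder by $(\Omega_{n+1},\dot c_{n+1})$, and $o*H$ by its projection $o_{>n}*(H|c_{n+1})$. This passes to an inner model, so $S'$ stays stationary. In both types, add a generic filter $w$ for $\Coll(\rho,\nu)^V$, which has size $\nu$. Put
\[
V^*=V[g_{>n}\times k_{>n}\times o\times w][G_\theta][H].
\]
By Lemmas~\ref{lem:ladderclosed} and~\ref{lem:flat}(3), this is a $\rho$-directed closed extension of $V$ in which GCH holds and $\theta=\rho^+$. Let $\bb J=\Coll(\rho,\rho)\times\Coll(\theta,\theta)$, computed in $V^*$. It gives a piece, and it preserves all stationary subsets of $\theta$.

\medskip\noindent\emph{Step 4: reflection.}
In $V^*$, let $\mathcal A$ be the set of pieces $(\alpha,\eta,\bar{\bb J})\in V_\kappa$ for which there is $X\subseteq\theta$ such that:
\begin{enumerate}
\item[(i)] $X$ has order type $\eta$, and $|X\cap\nu|<\eta$;
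\item[(ii)] if $\tau$ is a term with parameters in $X$ and $\beta\in X$, then $b(\tau)\in X$ and $I(\tau,\beta)\subseteq X$;
\item[(iii)] $\bar{\bb J}$ forces that $S'\cap X$ is stationary in $\sup X$.
\end{enumerate}
By closure, $\mathcal A$ and all these sets $X$ and $S'\cap X$ belong to $V$, and (iii) holds over $V$ too.

The cardinal $\kappa$ is $\theta$-supercompact in $V^*$. Let $j:V^*\to M$ witness this. In the local case, take $j$ from Lemma~\ref{lem:ultrafilters}(2). We claim that $j[\theta]$ witnesses
\[
(\kappa^+,\theta,\bb J)\in j(\mathcal A).
\]
Clause (i) is clear. For (ii), since $\mu<\kappa$, every term with parameters in $j[\theta]$ has the form $j(\tau)$; and $j(I(\tau,\beta))=j[I(\tau,\beta)]$. For (iii), $j$ is continuous at points of cofinality $\chi$. So in a $\bb J$-extension, the preimage of a club in $\sup j[\theta]$ contains all points of cofinality $\chi$ of some club in $\theta$. It therefore meets $S'$.

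In the local case we conclude at once that $\mathcal A^\sharp\in U_n$. In the global case, the length of $(\kappa^+,\theta,\bb J)$ is below the critical point of $j$. So $\mathcal A$ is rich by elementarity, and again $\mathcal A^\sharp\in U_n$. Choose $y\in\mathcal A^\sharp\cap\dom f$, a piece $(\alpha,\eta,\bar{\bb J})\in\mathcal A$ occurring in $y$, and a corresponding set $X$.

\medskip\noindent\emph{Step 5: the condition.}
Consider the tails $F^\tau$ for terms $\tau$ with parameters in $X$, together with one tail witnessing $\delta\in S'$ for each $\delta\in S'\cap X$. This family has size less than $\kappa$, so it belongs to $V$. All its classes lie in $g_{>n}$. By genericity and the completeness of the $U_m$, it has a lower bound $F^*$ with $[F^*]\in g_{>n}$. Let
\[
q=s\cat(y,f(y))\cat F^*\in\bb P .
\]
Then $q\le p$ and $q\Vdash S'\cap X\subseteq\dot S$. The auxiliary generic filters are no longer needed. Let $G_{\bb P}$ be $W$-generic with $q\in G_{\bb P}$.

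The poset $\prod_{i\le n}\bb B_{y_i}$ is the product of a poset of size at most $\alpha$, the poset $\bar{\bb J}$, and an $\eta^+$-closed poset. By Lemma~\ref{lem:prikry} and Easton's lemma, every subset of $\eta$ in $W[G_{\bb P}]$ lies in an extension of $V^{\bar{\bb J}}$ by a poset of size at most $\alpha<\eta$. So $\eta$ is a regular cardinal in $W[G_{\bb P}]$. Since $\sup X$ has a club of order type $\eta$ in $V$, clause (iii) shows that $S'\cap X$ is still stationary in $\sup X$.

Let $Y$ be the subalgebra generated by $X$. By (ii), $X$ is cofinal in $Y$. It remains to show that $|Y\cap\beta|<\eta$ for each $\beta\in X$, for then $Y$ has order type $\eta$.

Let $v\in Y\cap\beta$. Choose a term $\tau$ with parameters in $X$, and a condition $t\cat F\le q$ in $G_{\bb P}$ that forces $\tau=v$. As $F^\tau$ captures the decisions about $\tau$, we have $(t,v)\in e_\tau$. By \eqref{eq:code} and (ii), we can choose $i(v)\in I(\tau,\beta)\subseteq X\cap\nu$ with $(t,v)\in u_{\beta,i(v)}$.

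Suppose that $i(v')=i(v)$, and let $\tau'$ be the term chosen for $v'$. Then $(t,v)\in u_{\beta,i(v')}\subseteq e_{\tau'}$. Since $F$ is below the corresponding final segment of $F^{\tau'}$, the condition $t\cat F$ forces $\tau'=v$. So $v'=v$. Thus $v\mapsto i(v)$ is injective, and $|Y\cap\beta|\le|X\cap\nu|<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with supercompact cardinals $\kappa_0<\kappa_1<\cdots$. We may assume GCH \cite{Men}. Cutting the universe if necessary, we may also assume that there is no inaccessible cardinal above their supremum. Apply Fact~\ref{fact:laver}.

The sequence $\langle\kappa_n\rangle$ now satisfies the hypothesis of the local case. The existence of such a sequence is a $\Sigma_2$ statement, and $V_{\kappa_0}\prec_{\Sigma_2}V$. So there is another such sequence, bounded below $\kappa_0$. Run the local construction with it. By Lemmas~\ref{lem:cardinals}, \ref{lem:squares} and~\ref{lem:delta}, the resulting model $N_0$ satisfies GCH, $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$, and $\square(\sigma)$ for all regular uncountable $\sigma\le\aleph_{\omega^2+1}$.

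The model $N_0$ is an extension by a poset of size less than $\kappa_0$, so the $\kappa_n$ are still supercompact in it. Put $\alpha_0=\aleph_{\omega^2+1}^{N_0}$. Apply Fact~\ref{fact:laver} over $N_0$ with $\alpha=\alpha_0$, and run the global construction with $\langle\kappa_n\rangle$. No subsets of $\alpha_0$ are added, so the square and reflection principles obtained in $N_0$ persist. The same three lemmas give GCH, $\square(\sigma)$ for all regular $\sigma>\alpha_0$, and clause (3).
\end{proof}

\begin{corollary}
Relative to infinitely many supercompact cardinals, the following statements are simultaneously consistent, where $\lambda$ is the first fixed point of the aleph function.
\begin{enumerate}
\item Every $\lambda$-free abelian group is free.
\item There is a $\theta$-Souslin tree for every regular $\theta\ge\aleph_2$.
\item For every regular $\theta>\lambda$, there is a graph of size and chromatic number $\theta$ all of whose smaller subgraphs are countably chromatic.
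\end{enumerate}
\end{corollary}

\begin{proof}
In our model all regular uncountable cardinals are successors. Clause (1) follows from global Delta reflection \cite{MS}. For uncountable $\nu$, GCH and $\square(\nu^+)$ yield a $\nu^+$-Souslin tree \cite{Rin}. If in addition all stationary subsets of some stationary subset of $\nu^+$ reflect, they yield a graph as in (3) \cite[Theorem C]{LHR}.
\end{proof}

\section{Open questions}

Our proof preserves stationary sets only under specific posets. It does not settle the other question of \cite{FH}.

\begin{question}
Is there a model in which $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$ holds after every $\aleph_{\omega^2+1}$-directed closed forcing?
\end{question}

The global construction uses the full supercompactness of infinitely many cardinals.

\begin{question}
Does the conclusion of Theorem~\ref{thm:main} follow from the consistency of one supercompact cardinal?
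\end{question}

\end{document}
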